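\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\wht}{\widehat}
\newcommand{\wtd}{\widetilde}
\newcommand{\hnu}{\widehat\nu}
\newcommand{\bG}{\bar\Gamma}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vs}{\varsigma}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{center}
{\Large\textbf{Central Limit Theorems for Parallel Particle Filters,\\[3pt] Uniformly in the Time Horizon}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The parallel particle filter of Chan, Heng and Jasra runs an independent filter with $K$ particles on each of $M$ segments of a hidden Markov model. Its estimators are known to be asymptotically normal as $K\to\infty$ with $M$ fixed. We show that, for data from a stationary model, asymptotic normality holds uniformly over all $M$. This applies to filtered and smoothed latent-state estimators and to the log-likelihood estimator, whose bias we also determine. Strong mixing and compactness are not needed. We assume a positive transition density, a geometrically ergodic latent chain, and moment conditions on a single segment. These hold in the Gaussian autoregressive model for all stable parameter values. Counterexamples show that, in the latent-state theorem, geometric ergodicity cannot be replaced by any subgeometric rate.
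\end{abstract}

\section{Introduction}

A hidden Markov model (HMM) consists of a latent Markov chain $(X_t)$ and observations $(Y_t)$ that are conditionally independent given the chain. Its likelihood and smoothing distributions are usually computed by particle filters. To make this computation parallel in time, Chan, Heng and Jasra \cite{CHJ} cut a record of length $U=MT$ into $M$ segments of length $T$. They run an independent filter with $K$ particles on each segment, and sum over all $K^M$ concatenations of the sampled paths. Their main result \cite[Theorem 2 and Corollary 1]{CHJ} is a central limit theorem (CLT) as $K\to\infty$ with $M$ fixed. The method is meant for long records, so it matters whether the number of particles needed for the normal approximation grows with $M$. We show that it does not.

Later work on estimators of this type includes \cite{Ait19,KCJ22}. A CLT for divide-and-conquer samplers on a fixed tree is proved in \cite{KCJ24}. For a closely related parallel-in-time smoother with bounded weights, \cite{CCS22} gives $L^p$ error bounds that grow polynomially with the horizon.

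More is known for the standard, sequential filter. Time-uniform error bounds under strong mixing are classical \cite{DG01,Del04}. On non-compact spaces, \cite{Whi13,DMO14} bound the asymptotic variance, and \cite{vH09} proves uniform consistency in a time-averaged sense. The recent work \cite{DMG26} controls whole trajectories, with $K$ growing logarithmically in the horizon. B\'erard, Del Moral and Doucet \cite{BDD14} obtain a lognormal limit for the likelihood estimator when the horizon is proportional to $K$. They assume that the weights are bounded above and below and that the filter forgets uniformly at an exponential rate. We know of no earlier CLT for the estimators of \cite{CHJ} in which $M$ may grow.

We prove:
\begin{itemize}
\item a CLT for the log-likelihood estimator, for $M=O(K)$ under a second moment condition with no mixing rate, and for all $M$ under stronger conditions;
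\item a CLT for the latent-state estimators, uniformly in $M$ and in the time being estimated;
\item the sharpness, in senses made precise below, of the range $M=O(K)$ and of the ergodicity and logarithmic moment conditions in the latent-state CLT.
\end{itemize}

The proofs replace exact integration by particle integration one segment at a time. Such telescoping is standard \cite[Chapter 7]{Del04}, but the independence of the filters lets us work outwards from the segment of interest. The change caused by the $n$th replacement is a ratio. Its numerator is exponentially small in $n$, by unbiasedness and a two-copy argument in the tradition of \cite{KV08,DFMP09}. Its denominator is at least of order $e^{-\epsilon n}$ once $K$ is large. Both bounds hold for all $n$, however large compared with $K$.

Section 2 sets up the estimators. Section 3 states the results and works out an example, and Section 4 discusses their scope. The proofs are in the Appendix.

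\section{The segmented particle filter}

Let $(X_t,Y_t)_{t\in\mathbb Z}$ be a stationary HMM on Polish spaces $\mathsf X$ and $\mathsf Y$. It has transition density $p$, stationary density $\pi$ and observation density $g>0$, with respect to $\sigma$-finite measures. We assume throughout that
\begin{equation}\label{minor}
p(x'|x)\ge a(x)b(x')\quad\text{for some measurable functions } a,b>0.
\end{equation}
Every positive continuous $p$ on $\mathbb R^k$ qualifies: take $a(x)=b(x)=1\wedge\inf_{|u|,|u'|\le|x|}p(u'|u)$. By \eqref{minor} the chain is irreducible and aperiodic, so the process is ergodic under every power of the shift.

Fix $T\ge1$. Segment $m$ is $Z_m=(X_{(m-1)T+1},\dots,X_{mT})$. We observe $\bY_U=(Y_1,\dots,Y_U)$, where $U=MT$, and write $\lambda$ for its likelihood. The symbols $P$ and $E$ refer to the model and the simulation together.

\subsection{Approach}

Write a path in one segment as $z=(x_1,\dots,x_T)$, put $\bx_t=(x_1,\dots,x_t)$, and let $\nu$ be the reference measure on $\mathsf X^T$. A filter is specified by positive importance densities $q_t(\cdot|\bx_{t-1})$ and positive weights $w_t(\bx_t)$, $1\le t\le T$. These may depend on the observations in the segment, by a rule that is the same for all segments. Let $q=\prod_tq_t$, let $E_q$ denote expectation under $q$, and assume that $\eta_t=E_q(w_1\cdots w_t)<\infty$, with $\eta_0=1$.

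\smallskip\noindent\textbf{Filter $m$.} For $t=1,\dots,T$:
\begin{enumerate}
\item Extend each of $K$ paths by a draw from $q_t$, and let $\bar w_t$ be the average of their weights $w_t$.
\item Draw $K$ paths from these with replacement, with probabilities proportional to $w_t$.
\end{enumerate}
The filters are independent of each other and of the latent chain, given the observations. The final paths $Z_m^1,\dots,Z_m^K$ define an estimate of $\nu$,
\[
\hnu_m(F)=\frac1K\sum_{k=1}^K H_m^k\frac{F(Z_m^k)}{q(Z_m^k)},\qquad H_m^k=\prod_{t=1}^T\frac{\bar w_t}{w_t(Z_m^k)}.
\]

Let $\Pi$ denote both the conditional law and the conditional density of $(X_0,Z_1,\dots,Z_M,X_{U+1})$ given $\bY_U$. Let $\Pi_m$ be the marginal density of $Z_m$. For $S\subset[1,M]=\{1,\dots,M\}$ define
\[
\Gamma_S(\phi)=\int\phi\,\Pi\;dx_0\,dx_{U+1}\prod_{m\in S}\hnu_m(dz_m)\prod_{m\notin S}\nu(dz_m),\qquad R_S=\Gamma_S(1),\qquad \bG_S=\Gamma_S/R_S .
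\]
Thus $\Gamma_\emptyset=\Pi$. The estimators in \cite[Section 3.1]{CHJ} of $\lambda$ and of $\psi_U=\Pi(\psi)$ are
\[
\wht\lambda=\lambda R_{[1,M]},\qquad \wtd\psi_U=\bG_{[1,M]}(\psi).
\]
The unknown $\lambda$ cancels from both.

\subsection{Notations}

For $F\in L^1(\nu)$ let $f_t=E_q[F/q\,|\,\bX_t]$ and $f_{T+1}=f_T$. For nonempty $B=\{t_1<\dots<t_k\}\subset\{1,\dots,T+1\}$ let
\[
C_B(F)=E_q(f_{t_k}^2h_B),\qquad h_B=\frac{\eta_{t_1-1}\prod_{i<k}E_q(w_{t_i}\cdots w_{t_{i+1}-1}|\bX_{t_i})}{w_1\cdots w_{t_k-1}},
\]
and define
\[
\|F\|^2=\sum_{t=1}^{T+1}C_{\{t\}}(F),\qquad \|F\|_*^2=\sum_BC_B(F),\qquad v(F)=\|F\|^2-(T+1)\nu(F)^2 .
\]
For a function of $z_m$, these are computed with the $q_t$ and $w_t$ of filter $m$. By Lemma \ref{one} below, $v(F)$ is the asymptotic variance of $\hnu_m(F)$, and $\|F\|_*$ controls its variance for finite $K$. If $T=1$ and $w_1\equiv1$, every $C_B(F)$ equals $\int F^2/q$.

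Let $\rho_m$ be the conditional density of $Z_m$ given $X_{(m-1)T}$, $X_{mT+1}$ and the observations in segment $m$. The scaled error of filter $m$ on this bridge density is
\[
\zeta_m=\sqrt K\{\hnu_m(\rho_m)-1\}.
\]
We call the transition from segment $i$ to segment $i+1$ \emph{junction $i$}, and put
\[
\Delta_i=\log\frac{p(X_{iT+1}|X_{iT})}{a(X_{iT})b(X_{iT+1})}\ge0 .
\]
For an interval $J$ of segments, covering times $s,\dots,t$, let $\vs_J$ be the probability density proportional to
\[
b(x_s)a(x_t)\prod_{u=s+1}^tp(x_u|x_{u-1})\prod_{u=s}^tg(Y_u|x_u).
\]
It exists because \eqref{minor} forces $a$ and $b/\pi$ to be bounded. We write $\vs_m$ for $\vs_{\{m\}}$, and $\log^-x=\max(0,-\log x)$.

We measure the error of a normal approximation, conditional on the data, by
\[
\cD(W,s^2)=E\sup_\phi\Big|E[\phi(W)|\bY_U]-\int\phi\,dN(0,s^2)\Big| .
\]
Here $s^2$ is a function of $\bY_U$, and the supremum is over $1$-Lipschitz $\phi$ with $|\phi|\le1$.

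\section{Estimation theory}

\subsection{Conditions}

None of the following conditions involves $M$.
\begin{itemize}
\item[(G)] The chain $(X_t)$ is geometrically ergodic.
\item[(V1)] $E\|\rho_1\|^r<\infty$ for some $r>1$.
\item[(V2)] $E\|\rho_1\|_*^2<\infty$. Equivalently, $E\zeta_1^2<\infty$ when $K=2$.
\item[(V3)] $\sup_KE|\zeta_1|^r<\infty$ for some $r>2$.
\item[(L1)] $E\Delta_0<\infty$, and $E\log^-\hnu_1(\vs_1)\to0$ as $K\to\infty$.
\item[(L2)] $Ee^{\delta\Delta_0}<\infty$ for some $\delta>0$, and $EE_q\{\log^+(q/\vs_1)\}^s<\infty$ for all $s\ge1$.
\end{itemize}
We have (V3)$\Rightarrow$(V2)$\Rightarrow$(V1). Under (V1), (L2) implies (L1); see Lemma \ref{quant}(a). So (G), (V3) and (L2) imply all the others.

\subsection{The canonical case: likelihood estimation}

Let $\sigma^2=\sum_{m=1}^Mv(\Pi_m)$. This is the variance in \cite[Theorem 2]{CHJ} for $\psi\equiv1$.

\begin{thm}\label{lik}
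{\rm(a)} Assume {\rm(V2)}. Then $\sigma^2/M$ converges in $L^1$, as $M\to\infty$, to a finite constant $\tau^2$. For every $c<\infty$,
\[
\lim_{K\to\infty}\ \sup_{M\le cK}\cD\Big(\sqrt{\frac KM}\Big\{\log\frac{\wht\lambda}{\lambda}+\frac{\sigma^2}{2K}\Big\},\ \frac{\sigma^2}M\Big)=0 .
\]
{\rm(b)} Assume {\rm(G)}, {\rm(V3)} and {\rm(L2)}, and let $\beta=E[\log(\wht\lambda/\lambda)|\bY_U]$. Then
\[
\lim_{K\to\infty}\ \sup_{M\ge1}\cD\Big(\sqrt{\frac KM}\Big\{\log\frac{\wht\lambda}{\lambda}-\beta\Big\},\ \frac{\sigma^2}M\Big)=0,\qquad
\lim_{K\to\infty}\ \sup_{M\ge1}\frac KM\,E\Big|\beta+\frac{\sigma^2}{2K}\Big|=0 .
\]
\end{thm}

If $M/K\to c\in(0,\infty)$, part (a) gives the limit $N(-c\tau^2/2,c\tau^2)$ for $\log(\wht\lambda/\lambda)$, the analogue of the limit in \cite{BDD14}. If $M/K\to\infty$, at any speed, part (b) gives $(K/M)\log(\wht\lambda/\lambda)\to-\tau^2/2$ in probability, together with the fluctuations about the conditional mean.

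\subsection{The non-canonical case: latent-state estimation}

Fix a function $\psi$ of $d$ consecutive segments and evaluate it at $(Z_{j+1},\dots,Z_{j+d})$, where $0\le j\le M-d$. The choice $j=M-d$ includes filtering. Let
\[
F_m(z)=\Pi_m(z)\{\Pi(\psi|Z_m=z)-\psi_U\},\qquad \sigma_c^2=\sum_{m=1}^M\|F_m\|^2 .
\]
This is the variance in \cite[Corollary 1]{CHJ}. Below, $\psi\rho_m$ is viewed as a function of $z_m$, with the other coordinates at their true values.

\begin{thm}\label{smooth}
Assume {\rm(G)}, {\rm(V1)} and {\rm(L1)}. Suppose that $\psi$ is bounded or, more generally, that $E|\psi|^s<\infty$ for some $s>r/(r-1)$ and $E\|\psi\rho_m\|<\infty$ for $j<m\le j+d$. Then $\sigma_c^2$ is bounded in probability uniformly in $M$ and $j$, and
\[
\lim_{K\to\infty}\ \sup_{M\ge d}\ \max_{0\le j\le M-d}\cD\big(\sqrt K(\wtd\psi_U-\psi_U),\ \sigma_c^2\big)=0 .
\]
\end{thm}

In particular the error is $O_p(K^{-1/2})$ along every sequence of horizons.

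\subsection{Example}

Consider the model studied numerically in \cite{CHJ}. The latent chain is a stationary Gaussian autoregression with coefficient $\alpha\in(0,1)$ and variance $\sigma_X^2$, and $Y_t|X_t\sim N(X_t,\sigma_Y^2)$. Use the bootstrap filter: $q_1=\pi$, $q_t=p$ for $t>1$, and $w_t=g(Y_t|\cdot)$. We show that Theorem \ref{lik}, and Theorem \ref{smooth} with $\psi=x_u$, apply for every $\alpha$, $\sigma_X^2$, $\sigma_Y^2$ and $T$.

Condition (G) is standard. We can take $\log a$ and $\log b$ quadratic. Then $\Delta_0$ and $\log(q/\vs_1)$ are quadratic polynomials in Gaussian variables, and (L2) follows.

For (V3), let $o=(x_0,y_1,\dots,y_T,x_{T+1})$, with density $p(o)$, and write $\rho(z|o)$ for $\rho_1$. In what follows $p$ also denotes other densities of the model. By reversibility,
\begin{equation}\label{boot}
\frac{\rho(z|o)}{q(z)}=\frac{p(x_0|x_1)\,p(x_{T+1}|x_T)}{p(o)}\prod_{t=1}^Tg(y_t|x_t).
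\end{equation}
Hence $C_B(\rho_1)=\int\rho(z|o)k_B(o|z)\,dz/p(o)$, where $k_B=p(o)f_{t_k}h_B$ equals
\[
p(x_0|x_1)\,p(y_{1:t_1-1})\Big\{\prod_{i<k}p(y_{t_i:t_{i+1}-1}|x_{t_i})\Big\}\,p(y_{t_k:T},x_{T+1}|x_{t_k\wedge T}).
\]
This is a Gaussian density in $o$. Its mean $A'z$ has coordinates $0$ or $\alpha^ix_t$ with $i\ge0$, so $|A'z|_\infty\le|z|_\infty$. The mean $\mu=Ao$ of $\rho(\cdot|o)$ solves
\[
(1+\alpha^2+\kappa)\mu_t=\alpha(\mu_{t-1}+\mu_{t+1})+\kappa y_t,\qquad \mu_0=x_0,\quad\mu_{T+1}=x_{T+1},
\]
with $\kappa=(1-\alpha^2)\sigma_X^2/\sigma_Y^2$. Since $2\alpha<1+\alpha^2$, we get $|Ao|_\infty<|o|_\infty$ for $o\ne0$. So $z=Ao$ and $o=A'z$ hold together only at the origin, and the quadratic form in the exponent of $\rho k_B$ is positive definite. Therefore $E\{\|\rho_1\|_*^2\,p(o)^{-4\epsilon}\}<\infty$ for small $\epsilon>0$.

Lemma \ref{one}(b) gives $E(\zeta_1^2|o)\le\|\rho_1\|_*^2$. Also $E(\zeta_1^4|o)\le Cp(o)^{-4}$. Indeed, by \eqref{boot}, each of the $T+1$ increments in \eqref{mart} is an average of $K$ conditionally i.i.d.\ centred variables bounded by $C/p(o)$. As $\|\rho_1\|_*\ge1$, H\"older's inequality gives
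\[
E(|\zeta_1|^{2+2\epsilon}|o)\le C\|\rho_1\|_*^2\,p(o)^{-4\epsilon},
\]
which proves (V3). Finally, the Cauchy--Schwarz inequality gives $EC_B(x_u\rho_1)\le\iint x_u^2\rho k_B<\infty$, so $\psi=x_u$ is admissible.

By contrast, take $T=1$ and $\psi\equiv1$, and let $\Sigma$ be the covariance matrix of $(X_1,\dots,X_U)$. The hypothesis of \cite[Theorem 2]{CHJ} is a second moment condition on the whole path, and here it requires $2\Sigma^{-1}+(\sigma_Y^{-2}-\sigma_X^{-2})I$ to be positive definite. The least eigenvalue of $\Sigma^{-1}$ tends to $\sigma_X^{-2}(1-\alpha)/(1+\alpha)$. So that hypothesis fails for all large $U$ when, for instance, $\alpha=0.8$ and $\sigma_Y^2=2\sigma_X^2$.

\subsection{Sharpness}

\begin{thm}\label{sharp}
Each of the following occurs for some model and filter as in Section 2, with $T=1$.
\begin{itemize}
\item[\rm(a)] Let $\varepsilon_n>0$ be any sequence with $n^{-1}\log\varepsilon_n\to0$. Conditions {\rm(V1)} and {\rm(L1)} hold, and the absolute regularity coefficients of $(X_t)$ are $O(\varepsilon_n)$. Yet for a bounded $\psi$, $\wtd\psi_U-\psi_U$ tends in probability to a nonzero constant along some sequence with $K,M\to\infty$.
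\item[\rm(b)] The same inconsistency occurs with {\rm(G)}, {\rm(V1)} and $E\Delta_0<\infty$ in force.
\item[\rm(c)] Let $M_K$ be any sequence with $M_K/K\to\infty$. Conditions {\rm(G)}, {\rm(V2)} and {\rm(L1)} hold. Yet, with $M=M_K$, $(K/M)\log(\wht\lambda/\lambda)\to-\infty$ in probability along a subsequence.
\end{itemize}
\end{thm}

Thus in Theorem \ref{smooth} no subgeometric rate can replace (G), and the second half of (L1) cannot be dropped. The range of $M$ in Theorem \ref{lik}(a) cannot be enlarged without further assumptions.

\section{Discussion}

In \cite{CHJ} the data are arbitrary and the horizon is fixed. Here the horizon is arbitrary and the data come from the stationary model, so neither set of hypotheses contains the other. We use the law of the data through the identity \eqref{unb}, which turns posterior expectations into expectations under the model. Misspecified or unstable models, which \cite{DMG26} allows for the standard filter, are not covered.

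The segment length $T$ is fixed throughout, and we do not give a rate of convergence for $\cD$. We also do not prove that the in-sample variance estimator of \cite[Theorem 3]{CHJ} is consistent uniformly in $M$.

\appendix
\section{Proofs}

Constants $C,c>0$ may change from line to line, and never depend on $K$, $M$, $m$, $j$ or $S$. We define a filter for every $m\in\mathbb Z$, so that the filters form a stationary sequence. We write $E_m$ for integration over filter $m$ alone, and $S+m$ for $S\cup\{m\}$. Condition (V1) is assumed from Lemma \ref{lln} to the end of Appendix A.2.

The maps
\[
\iota F=\big(f_t\sqrt{qh_{\{t\}}}\,\big)_t,\qquad \iota_*F=\big(f_{\max B}\sqrt{qh_B}\,\big)_B
\]
are linear isometries, for $\|\cdot\|$ and $\|\cdot\|_*$ respectively, into finite powers of $L^2(\nu)$. These separable Hilbert spaces do not depend on the data.

A \emph{local function with base} $[j+1,j+d]\subset[1,M]$ is a fixed function of $X_{jT},\dots,X_{(j+d)T+1}$ and of the observations in the base. It takes values in a separable Hilbert space, whose norm we write as $|\cdot|$.

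\subsection{Supporting lemmas}

The first lemma concerns one filter. Part (b) is the second moment formula of \cite{CDG11}.

\begin{lem}\label{one}
Let $F\in L^1(\nu)$ be fixed.
\begin{itemize}
\item[\rm(a)] $E_m\hnu_m(F)=\nu(F)$, and $\sqrt K\,E_m|\hnu_m(F)-\nu(F)|\le\sqrt{T+1}\,\|F\|$.
\item[\rm(b)] If $F\ge0$, or if $|F|$ has finite norm $\|\cdot\|_*$, then
\[
E_m\hnu_m(F)^2=(1-K^{-1})^{T+1}\nu(F)^2+\sum_BK^{-|B|}(1-K^{-1})^{T+1-|B|}C_B(F).
\]
In particular $K\Var\hnu_m(F)$ is at most $\|F\|_*^2$, and is within $C\|F\|_*^2/K$ of $v(F)$ when $\|F\|_*<\infty$.
\item[\rm(c)] If $\|F\|<\infty$, then $\sqrt K\{\hnu_m(F)-\nu(F)\}\Rightarrow N(0,v(F))$ given the observations.
\item[\rm(d)] $H_m^k\ge K^{-T}$, and $Z_m^k$ has conditional density at most $K^Tq$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\gamma_t$ be $\bar w_1\cdots\bar w_{t-1}$ times the empirical measure of the paths just before the $t$th resampling. For $t=T+1$ use the final paths. Let $Q_t$ be the kernel that multiplies by $w_{t-1}$ and then extends the path by $q_t$, with no extension if $t=T+1$, and put $\gamma_0Q_1=q_1$.

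Given the past, the paths in $\gamma_t$ are i.i.d.\ with law proportional to $\gamma_{t-1}Q_t$, and $\gamma_t(1)=\gamma_{t-1}Q_t(1)$. With $\bar f_t=f_t/(w_1\cdots w_{t-1})$ we obtain the martingale decomposition
\begin{equation}\label{mart}
\hnu_m(F)-\nu(F)=\sum_{t=1}^{T+1}(\gamma_t-\gamma_{t-1}Q_t)(\bar f_t).
\end{equation}
The $t$th term has conditional variance at most $K^{-1}\gamma_{t-1}Q_t(1)\,\gamma_{t-1}Q_t(\bar f_t^2)$. The last two factors have means $\eta_{t-1}$ and $C_{\{t\}}(F)/\eta_{t-1}$. By the Cauchy--Schwarz inequality the term has $L^1$ norm at most $\{C_{\{t\}}(F)/K\}^{1/2}$. This proves (a).

For a function $\Psi\ge0$ of two paths, let $\Psi^\circ(\bx,\bx')=\Psi(\bx,\bx)$. The conditional mean of $\gamma_t^{\otimes2}(\Psi)$ is $(\gamma_{t-1}Q_t)^{\otimes2}\{(1-K^{-1})\Psi+K^{-1}\Psi^\circ\}$. Iterate this, and let $B$ be the set of stages at which $\Psi^\circ$ is chosen. This gives (b) for $F\ge0$, and the signed case follows by polarization.

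Part (c) is the single-filter CLT of \cite{CL13}, that is, the case $M=1$ of \cite[Theorem 2]{CHJ}. Its hypothesis is $E_q\{f_t^2(h_{\{t\}}+h_{\{t+1\}})\}<\infty$ for $t\le T$, which follows from $\|F\|<\infty$ by Jensen's inequality.

For (d), a weight is at most $K$ times the average weight. Also, a resampled path is one of $K$ identically distributed paths, so each resampling multiplies the density bound by at most $K$.
\end{proof}

Let $\phi$ be a nonnegative or integrable function of the path, of $\bY_U$, and of the filters outside $S$. By independence and Lemma \ref{one}(a),
\begin{equation}\label{unb}
E\Gamma_S(\phi)=E\Pi(\phi)=E\phi ,
\end{equation}
where the last expectation evaluates $\phi$ at the true latent path. Put $\zeta_m[\phi]=\sqrt K(\hnu_m-\nu)(\phi\rho_m)$, integrating over $z_m$ only, so that $\zeta_m[1]=\zeta_m$. Since $\rho_m$ is the conditional density under $\Pi$ of $z_m$ given the other coordinates,
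\begin{equation}\label{step}
\Gamma_{S+m}(\phi)-\Gamma_S(\phi)=K^{-1/2}\,\Gamma_S(\zeta_m[\phi]),\qquad m\notin S.
\end{equation}
If $\phi$ involves no filter and $|\phi|\le1$, then $\|\phi\rho_m\|\le\|\rho_m\|$. Under (V1) this gives
\begin{equation}\label{stepb}
E|\Gamma_{S+m}(\phi)-\Gamma_S(\phi)|\le CK^{-1/2}.
\end{equation}

The next lemma is a form of the two-copy argument of \cite{KV08,DFMP09}. It applies equally to exact and to particle measures.

\begin{lem}\label{cov}
Let $\mu$ be $\bG_S$, or $\Pi$ conditioned on some segments. Let $\phi$ and $\chi$, one of them real-valued, depend on coordinates on opposite sides of $n$ consecutive junctions. With $\Lambda=(1+|\phi|)(1+|\chi|)$,
\[
|\Cov_\mu(\phi,\chi)|\le\mu(\Lambda\theta_n)\,\mu(\Lambda).
\]
Here $\theta_n\in[0,2]$ is a fixed function of the $\Delta_i$ at these junctions, and $E\theta_n\to0$. Under {\rm(G)}, $E\theta_n\le Ce^{-cn}$.
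\end{lem}

\begin{proof}
Take two independent paths from $\mu$, marking the second by a prime. We claim that
\[
2\Cov_\mu(\phi,\chi)=\mu^{\otimes2}\Big[(\phi-\phi')(\chi-\chi')\prod_i(1-e^{-\Delta_i-\Delta_i'})\Big],
\]
where the product is over the $n$ junctions. Expand the product. The term $1$ gives the left side, and any other term contains a factor $e^{-\Delta_i-\Delta_i'}$.

The measure $e^{-\Delta_i}\mu$ is a product across junction $i$. So $e^{-\Delta_i-\Delta'_i}\mu^{\otimes2}$ is invariant under exchanging the two paths to the right of $i$. The exchange preserves the other exponential factors and changes the sign of $(\phi-\phi')(\chi-\chi')$. The term therefore vanishes, which proves the claim.

Choose $A$ with $P(\Delta_0>A)\le1/8$, and let
\[
\theta_n=(1-e^{-2A})^{n/2}+\mathbf 1\{\Delta_i>A\text{ at more than }n/4\text{ of the junctions}\}.
\]
The product is at most $\theta_n+\theta_n'$, and $|\phi-\phi'||\chi-\chi'|\le\Lambda\Lambda'$. This gives the bound.

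The ergodic theorem gives $E\theta_n\to0$. Under (G) we use the following inequality of Dedecker and Gou\"ezel \cite{DG15}, valid for stationary, irreducible, aperiodic, geometrically ergodic chains. A function that changes by at most $L_t$ when $X_t$ is changed deviates from its mean by more than $x$ with probability at most $2\exp(-cx^2/\sum_tL_t^2)$. For the number of junctions with $\Delta_i>A$ we have $\sum_tL_t^2\le8n$, and we take $x=n/8$.
\end{proof}

\begin{lem}\label{lln}
Let $\Phi$ be local, with $E|\Phi|^s<\infty$ for some $s\in\{1,2\}$. Then $E[R_S|\bG_S\Phi-\Pi\Phi|^s]\to0$ as $K\to\infty$, uniformly in $M$, in $S$ and in the position of the base.
\end{lem}

\begin{proof}
By Jensen's inequality and \eqref{unb}, the expectation is at most $2^sE|\Phi|^s$. Approximating $\Phi$ by simple functions, we may assume that $\Phi$ is real and bounded, and then that $s=1$. We must bound $E|\Gamma_S(\Phi-\Pi\Phi)|$.

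Remove from $S$ all segments within distance $n+2$ of the base. By \eqref{stepb} this changes the expectation by at most $C(n+d)K^{-1/2}$. The remaining set $S'$ has a left part $S_-$ and a right part $S_+$. Since $\Gamma_{S'}(\Phi)=\Gamma_{S'}\{\Pi(\Phi|z_{S'})\}$, \eqref{unb} gives
\[
E|\Gamma_{S'}(\Phi-\Pi\Phi)|\le E|\Pi(\Phi|Z_{S'})-\Pi(\Phi|Z_{S_-})|+E|\Pi(\Phi|Z_{S_-})-\Pi\Phi| .
\]
Each term is the mean of a covariance between $\Phi$ and a sign function. In the first it is taken under $\Pi(\cdot|z_{S_-})$, with a function of $z_{S_+}$. In the second it is taken under $\Pi$, with a function of $z_{S_-}$. By Lemma \ref{cov} both terms are at most $CE\theta_n$. Let $K\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{lem}\label{far}
Assume {\rm(G)}. Let $\Phi$ be local, with $E|\Phi|^s<\infty$ and $1/r+1/s<1$, where $r$ is as in {\rm(V1)}. Let $m\notin S$ be at distance $n\ge3$ from the base. Then
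\[
W=\sqrt K\,R_SR_{S+m}\,|\bG_{S+m}\Phi-\bG_S\Phi|\quad\text{satisfies}\quad E\sqrt W\le Ce^{-cn}.
\]
If $\Phi$ is real, then also $E|\Cov_\Pi(\Phi,\iota\rho_m)|^{1/2}\le Ce^{-cn}$.
\end{lem}

\begin{proof}
Apply \eqref{step} to $\Phi-\bG_S\Phi$, which does not depend on $z_m$, and then apply Lemma \ref{cov}. With $\Lambda=(1+|\Phi|)(1+|\zeta_m|)$ we get
\[
W=R_S^2\,|\Cov_{\bG_S}(\Phi,\zeta_m)|\le\Gamma_S(\Lambda\theta_{n-2})\,\Gamma_S(\Lambda).
\]
By \eqref{unb}, $(E\sqrt W)^2\le E(\Lambda\theta_{n-2})E\Lambda$. Now use $E_m|\zeta_m|\le C\|\rho_m\|$, H\"older's inequality and $E\theta_n\le Ce^{-cn}$. The second assertion is proved in the same way, with $S=\emptyset$ and $\iota\rho_m$ in place of $\zeta_m$.
\end{proof}

We turn to lower bounds on $R_S$. Partition $S$ into intervals $J$. Let $\cC$ be the set of their end junctions, and put $\Delta_\cC=\sum_{i\in\cC}\Delta_i$ and $\hnu_J=\prod_{m\in J}\hnu_m$. Multiplying $\Pi$ by $e^{-\Delta_\cC}$ splits it into factors at these junctions, so
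\begin{equation}\label{cut}
R_S\ge\Gamma_S(e^{-\Delta_\cC})=\Pi(e^{-\Delta_\cC})\prod_J\hnu_J(\vs_J).
\end{equation}
Put $V_J=\log^-\hnu_J(\vs_J)$ and $V_m=V_{\{m\}}$. To study $V_J$ we may, by stationarity, take $J=[1,M]$. Using \eqref{cut} for the trivial partition and for the partition into single segments, and then Jensen's inequality, we get
\begin{equation}\label{VJ}
\hnu_J(\vs_J)=\frac{\Gamma_J(e^{-\Delta_0-\Delta_M})}{\Pi(e^{-\Delta_0-\Delta_M})},\qquad V_J\le\sum_{m=1}^MV_m+\sum_{i=0}^M\Pi(\Delta_i).
\end{equation}
We shall use the maximal ergodic inequality: if $U_n\ge0$ is a stationary sequence, then $P(\sup_kk^{-1}\sum_{n<k}U_n>x)\le EU_0/x$, where the sums start at $n=0$.

\begin{lem}\label{low}
Assume {\rm(L1)}, and let $\epsilon>0$. Then
\[
\lim_{\kappa\downarrow0}\ \limsup_{K\to\infty}\ \sup_{m\le M}P\big(R_S<\kappa e^{-\epsilon|S|}\text{ for some interval $S$ with }m\in S\subset[1,M]\big)=0 .
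\]
\end{lem}

\begin{proof}
For fixed $J$, \eqref{stepb} and the identity in \eqref{VJ} give $V_J\to0$ in probability. The inequality in \eqref{VJ} and (L1) then give $EV_J\to0$.

Fix $\ell>2E\Delta_0/\epsilon$. Divide $\mathbb Z$ into blocks of $\ell$ segments, one of them starting at $m$, and partition $S$ by the blocks. To each block attach the sum of $V_J$ over all its subintervals $J$. The mean of this sum tends to $0$. Apply the maximal inequality on each side of $m$. With probability tending to $1$, every $S$ then satisfies $\sum_JV_J\le\epsilon|S|/2$, where the sum is over the pieces of $S$.

The set $\cC$ consists of the two ends of $S$ and every $\ell$th junction between them. By the ergodic theorem,
\[
A=\sup_S(\Delta_\cC-\epsilon|S|/2)<\infty\quad\text{a.s.},
\]
where the supremum is over all finite intervals of $\mathbb Z$ containing $m$. The law of $A$ does not depend on $m$, $M$ or $K$. By \eqref{cut}, $R_S\ge e^{-\epsilon|S|}E(e^{-A}|\bY_U)$ for all $S$, with probability tending to $1$. Finally, the integral of $e^{-A}$ over $\{E(e^{-A}|\bY_U)<\kappa\}$ is at most $\kappa$. So this event has probability at most $P(e^{-A}<\sqrt\kappa)+\sqrt\kappa$.
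\end{proof}

Theorem \ref{lik}(b) needs a quantitative version. Call a quantity \emph{negligible} if it is $O(K^{-1-\gamma})$ for some $\gamma>0$, uniformly in $m$ and $M$. Call an event negligible if its probability is. Call a variable $W$ \emph{moderate} if $E|W|^s\le C_sK^C$ for all $s\ge1$, with $C$ independent of $s$. By H\"older's inequality, the integral of a moderate variable over a negligible event is negligible.

For $m\notin S$ write
\[
G_{m,S}=\frac{R_{S+m}}{R_S}=1+\frac{\xi_{m,S}}{\sqrt K},\qquad \xi_{m,S}=\bG_S(\zeta_m).
\]
We omit $S$ from this notation when it is empty.

\begin{lem}\label{quant}
Assume {\rm(L2)}.
\begin{itemize}
\item[\rm(a)] $V_m$ is moderate, and {\rm(L1)} holds.
\item[\rm(b)] If $S=[1,m-1]$ or $S=[1,M]\setminus\{m\}$, then $\log G_{m,S}$ is moderate.
\end{itemize}
Assume also {\rm(V3)}, and let $\ell=\lceil\log^2K\rceil$.
\begin{itemize}
\item[\rm(c)] $P(R_S\ge\frac12,\,|\xi_{m,S}|>x)\le Cx^{-r}$ for $x>0$, and $P(R_S<\frac12)\le C|S|^{r+1}K^{-r/2}$.
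\item[\rm(d)] Let $\epsilon>0$. Outside a negligible event, $R_S\ge e^{-\epsilon|S|}$ for all $S\not\ni m$ such that $S+m$ is an interval and $|S|\ge\ell$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Lemma \ref{one}(d), $V_m\le(T+1)\log K+\log^+(q/\vs_m)(Z_m^1)$, and hence $EV_m^s\le C_sK^T$.

Let $\varphi=e^{-\Delta_{m-1}-\Delta_m}$. Then $\hnu_m(\vs_m)=\hnu_m(\varphi\rho_m)/\nu(\varphi\rho_m)$. Jensen's inequality gives $E\,\nu(\varphi\rho_m)^{-\delta/2}\le E\varphi^{-\delta/2}<\infty$. Distinguish whether or not $\nu(\varphi\rho_m)<K^{-1/4}$, and use Lemma \ref{one}(a). For each $x>0$ this gives $P(V_m>x)=O(K^{-c})$. By H\"older's inequality, $EV_m\to0$.

(b) As $E_mG_{m,S}=1$, only the lower tail matters. We have
\[
G_{m,S}\ge\Gamma_{S+m}(\varphi)/R_S=\hnu_m(\vs_m)\,\bG_S(\varphi).
\]
Let $N=S\cap\{m-1,m+1\}$. By the Markov property, $\bG_S(\varphi)$ is an average of $\Pi(\varphi|z_N)$ over at most $K^2$ choices of particles $z_N$.

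Let $\Pi_N$ be the marginal density of $z_N$, and let $q_N$ be the product of its importance densities. Let $\cC$ consist of all junctions that border a segment in $N+m$. Then $\Pi(\varphi|z_N)\Pi_N(z_N)\ge\Pi(e^{-\Delta_\cC})\prod_{i\in N}\vs_i(z_i)$, and so
\[
-\log\Pi(\varphi|z_N)\le\log^+\frac{\Pi_N}{q_N}(z_N)+\sum_{i\in N}\log^+\frac q{\vs_i}(z_i)+\Pi(\Delta_\cC).
\]
If $z_N$ is drawn from $q_N$, every moment of the right side is bounded. This follows from (L2) and from the fact that $\Pi_N/q_N$ has mean $1$. By Lemma \ref{one}(d), the $s$th moment of the maximum over the particles is at most $C_sK^{2T+2}$.

(c) Jensen's inequality and \eqref{unb} give $E(R_S|\xi_{m,S}|^r)\le E|\zeta_m|^r\le C$, which yields the first bound. For the second, add the elements of $S$ one at a time. If $R_S<\frac12$, there is a first step with $|G-1|>1/(2|S|)$, and just before that step $R\ge\frac12$. Sum the first bound over the $|S|$ steps.

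(d) Let $u=2\delta^{-1}\log K$, so that $P(\Delta_0>u)+E(\Delta_0-u)^+\le CK^{-2}$. For $J=[1,M]$ with $M\le\ell$, \eqref{VJ} gives
\[
\hnu_J(\vs_J)\ge e^{-2u}\{R_J-\Gamma_J(\Delta_0\vee\Delta_M>u)\}.
\]
By (c), \eqref{unb} and Markov's inequality, the expression in braces is at least $\frac14$ outside a negligible event. Also $V_J/\ell$ is moderate, by (a) and \eqref{VJ}. Hence $E(V_J-3u)^+$ is negligible, uniformly over intervals with $|J|\le\ell$.

Divide each side of $m$ into blocks of $\ell$ segments, and partition $S$ by the blocks. There are at most $3|S|/\ell$ pieces. To each block attach
\[
V^*=\sum_J(V_J-3u)^+,\qquad \Delta^*=\sum_i(\Delta_i-u)^+ ,
\]
summing over its subintervals and over the junctions that border its segments. Both variables have negligible means.

By the maximal inequality, outside a negligible event all averages of $V^*$, taken outwards from $m$, are at most $1$. Let $\mathcal A$ be the corresponding event for $\Delta^*$. Its complement is negligible, so $P(\mathcal A|\bY_U)\ge\frac12$ outside a negligible event. Then \eqref{cut} gives
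\[
\log R_S\ge-\log2-\frac{3|S|}\ell(5u+2).
\]
Since $u/\ell\to0$ and $|S|\ge\ell$, this is at least $-\epsilon|S|$ for large $K$.
\end{proof}

\subsection{Proofs of Theorems \ref{lik} and \ref{smooth}}

To prove a uniform statement, we take an arbitrary sequence of $M$ (and $j$) indexed by $K$, and pass to subsequences when convenient.

\begin{proof}[Proof of Theorem \ref{lik}]
\emph{The linear term.} Under (V2), Lemma \ref{one}(b,c) shows that $\zeta_1$ converges in law and that its second moment converges to that of the limit. So $\zeta_1^2$ is uniformly integrable in $K$. The variable
\[
\xi_m=\Pi(\zeta_m)=\sqrt K\{\hnu_m(\Pi_m)-1\}
\]
is a conditional expectation of $\zeta_m$. Hence $\xi_m^2$ is uniformly integrable over $K$, $M$ and $m$. Given $\bY_U$, the $\xi_m$ are independent and centred, and by Lemma \ref{one}(b),
\begin{equation}\label{varxi}
E\big|E(\xi_m^2|\bY_U)-v(\Pi_m)\big|\le C/K .
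\end{equation}
Use Lindeberg's theorem if $M\to\infty$, and Lemma \ref{one}(c) if $M$ is constant. This gives
\begin{equation}\label{lin}
\sup_M\cD\Big(M^{-1/2}\sum_{m=1}^M\xi_m,\ \sigma^2/M\Big)\to0 .
\end{equation}

Next, $v(\Pi_m)=|E(\iota\rho_m|\bY_U)|^2-(T+1)$. By martingale convergence, the $L^2$ distance between $E(\iota\rho_m|\bY_U)$ and $E(\iota\rho_m|Y_t,\,t\in\mathbb Z)$ tends to $0$ as $m\wedge(M-m)\to\infty$. The ergodic theorem then gives
\[
\sigma^2/M\to\tau^2=E\big|E(\iota\rho_1|Y_t,\,t\in\mathbb Z)\big|^2-(T+1)\quad\text{in }L^1 .
\]

Let $\Phi_m=\iota_*\rho_m$. For sets $S,S'$ not containing $m$, Lemma \ref{one}(b) gives
\begin{equation}\label{diff}
E_m(\xi_{m,S}-\xi_{m,S'})^2\le|\bG_S\Phi_m-\bG_{S'}\Phi_m|^2 .
\end{equation}
By Lemma \ref{lln} it follows that
\begin{equation}\label{eK}
e_K:=\sup_{M,\,m,\,S\not\ni m}E[R_S(\xi_{m,S}-\xi_m)^2]\to0 .
\end{equation}

\smallskip\emph{Part} (a). Write $R=R_{[1,M]}=\prod_m\wht G_m$, where $\wht G_m=G_{m,[1,m-1]}$. We compare $R$ with $G^\times=\prod_mG_m$ by a Hellinger argument of the kind found in \cite[Chapter V]{JS03}.

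Let $E^*$ be expectation under the probability measure $R\,dP$. Let $\mathcal F_m$ be generated by $\bY_U$ and filters $1,\dots,m$. Put
\[
\chi_m=(G_m/\wht G_m)^{1/2}-1,\qquad d_m=E_m\big(G_m^{1/2}-\wht G_m^{1/2}\big)^2,\qquad D=\sum_mE^*d_m .
\]
Since $E_mG_m=E_m\wht G_m=1$, we have $E^*(\chi_m^2|\mathcal F_{m-1})=d_m$ and $E^*(\chi_m|\mathcal F_{m-1})=-d_m/2$. Moreover,
\[
\Big\{1-\prod_m(1+\chi_m)\Big\}^+\le\Big|\sum_m\chi_m\Big|+4\sum_m\chi_m^2 .
\]
This is trivial if $\sum\chi_m^2>\frac14$, and otherwise follows from $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$. As $R$ and $G^\times$ both have mean $1$,
\[
E|R-G^\times|=2E^*(1-G^\times/R)^+\le4E^*\Big\{1-\prod_m(1+\chi_m)\Big\}^+\le4\sqrt D+18D .
\]
For $x,y\ge0$ we have $(\sqrt x-\sqrt y)^2\le(x-y)^2+|x-1||x-y|$. Take $x=G_m$ and $y=\wht G_m$, and use \eqref{eK} and the Cauchy--Schwarz inequality. This gives $D\le(M/K)(e_K+C\sqrt{e_K})$. For $M\le cK$ we conclude that $E|R-G^\times|=o(\sqrt{M/K})$.

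In this range, uniform integrability gives $\max_m|\xi_m|=o_p(\sqrt K)$. With \eqref{varxi} and truncation it also gives $\sum_m\xi_m^2-\sigma^2=o_p(\sqrt{KM})$. A Taylor expansion yields
\[
\log G^\times=K^{-1/2}\sum_m\xi_m-\frac{\sigma^2}{2K}+o_p(\sqrt{M/K}).
\]
In particular $\log G^\times=O_p(1)$, so $\log R=\log G^\times+o_p(\sqrt{M/K})$. Now apply \eqref{lin}.

\smallskip\emph{Part} (b). Let $S$ be $[1,m-1]$ or $[1,M]\setminus\{m\}$, and write $G=G_{m,S}$. We claim that, uniformly in $m$ and $M$,
\begin{equation}\label{claim}
E(\sqrt K\log G-\xi_m)^2\to0,\qquad E\big|K(G-1-\log G)-\xi_m^2/2\big|\to0 .
\end{equation}

Order $S$ by distance from $m$, and let $S_n$ consist of its first $n$ elements, with $S_n=S$ for $n\ge|S|$. The $n$th element is at distance at least $n/2$ from $m$. By (V3) with $K=2$ and Lemma \ref{one}(b), $E|\Phi_m|^r<\infty$. So (V1) holds with this $r>2$, and Lemma \ref{far} applies to $\Phi_m$.

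The variable $W_n$ for the step from $S_{n-1}$ to $S_n$ therefore satisfies $E\sqrt{W_n}\le Ce^{-cn}$. With $\ell=\lceil\log^2K\rceil$, Markov's inequality shows that, outside a negligible event, $W_n\le e^{-cn}$ for all $n>\ell$. Combine this with Lemma \ref{quant}(c), and with Lemma \ref{quant}(d) for $\epsilon=c/4$, and sum over $n>\ell$. We find that
\[
\cB=\big\{R_{S_\ell}\ge\tfrac12,\ |\bG_S\Phi_m-\bG_{S_\ell}\Phi_m|\le K^{-1/2}\big\}
\]
has negligible complement. This event does not involve filter $m$, so \eqref{diff} and \eqref{eK} give
\begin{equation}\label{onB}
E[(\xi_{m,S}-\xi_{m,S_\ell})^2;\cB]\le K^{-1},\qquad E[(\xi_{m,S}-\xi_m)^2;\cB]\le2K^{-1}+4e_K .
\end{equation}

If $G<\frac12$, then $|\xi_{m,S}-\xi_{m,S_\ell}|$ or $|\xi_{m,S_\ell}|$ exceeds $\sqrt K/4$. By \eqref{onB} and Lemma \ref{quant}(c), the event $\cB'=\cB\cap\{G\ge\frac12\}$ also has negligible complement. That complement contributes $o(1)$ to both expectations in \eqref{claim}. Indeed, $\log G$ is moderate, $E(G;\cB^c)=P(\cB^c)$, $G<\frac12$ on $\cB\setminus\cB'$, and $\xi_m^2$ is uniformly integrable.

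On $\cB'$ we have
\[
\sqrt K|\log G|\le2|\xi_{m,S}|,\qquad 0\le K(G-1-\log G)\le\xi_{m,S}^2 .
\]
By \eqref{onB}, $\xi_{m,S}\mathbf 1_{\cB}-\xi_m\to0$ in $L^2$. A Taylor expansion and uniform integrability now prove \eqref{claim}.

Let $L=\log R-K^{-1/2}\sum_m\xi_m$, so that $E(L|\bY_U)=\beta$. For $S=[1,M]\setminus\{m\}$, the variable $L-(\log G_{m,S}-K^{-1/2}\xi_m)$ does not depend on filter $m$. The Efron--Stein inequality, applied given $\bY_U$, and \eqref{claim} give
\[
E(L-\beta)^2\le\sum_mE(\log G_{m,S}-K^{-1/2}\xi_m)^2=o(M/K).
\]
With \eqref{lin}, this proves the CLT. Finally, $\beta=-\sum_mE(\wht G_m-1-\log\wht G_m|\bY_U)$. So the statement on the bias follows from \eqref{claim} with $S=[1,m-1]$, and from \eqref{varxi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
List the segments as $m_1,\dots,m_M$. First come $j+1,\dots,j+d$, and then the others in order of distance from these. Let $S_n=\{m_1,\dots,m_n\}$, $R_n=R_{S_n}$ and $\psi_{(n)}=\bG_{S_n}\psi$. Then $\psi_{(0)}=\psi_U$ and $\psi_{(M)}=\wtd\psi_U$. Each $S_n$ with $n\ge1$ is an interval containing $j+1$, and $m_n$ is at distance at least $(n-d)/2$ from the base of $\psi$. Terms with $n>M$ are read as zero.

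\smallskip\emph{Distant segments.} For $n\ge d+6$, Lemma \ref{far} gives
\[
\sqrt K|\psi_{(n)}-\psi_{(n-1)}|=\frac{W_n}{R_{n-1}R_n},\qquad E\sqrt{W_n}\le Ce^{-cn}.
\]
Apply Lemma \ref{low} with $\epsilon=c/2$. On the event that $R_n\ge\kappa e^{-cn/2}$ for all $n$,
\[
\sqrt K\sum_{n>N}|\psi_{(n)}-\psi_{(n-1)}|\le\kappa^{-2}\sum_{n>N}e^{cn}W_n .
\]
The square root of the last sum has mean at most $Ce^{-cN/2}$. Hence, for every $x>0$,
\begin{equation}\label{tail}
\lim_{N\to\infty}\limsup_{K\to\infty}\ \sup_{M,j}P\Big(\sqrt K\sum_{n>N}|\psi_{(n)}-\psi_{(n-1)}|>x\Big)=0 .
\end{equation}

We have $F_m=\Pi(\psi\rho_m)-\psi_U\Pi(\rho_m)$. For $m$ outside the base, this says that $\iota F_m=\Cov_\Pi(\psi,\iota\rho_m)$. By Lemma \ref{far}, $\sum_{n>N}\|F_{m_n}\|^2\to0$ in probability as $N\to\infty$, uniformly in $M$ and $j$. Also $E\|\psi\rho_m\|$ is bounded over all $m$, by hypothesis in the base and by H\"older's inequality outside it. So each $\|F_{m_n}\|$ is bounded in probability, and therefore so is $\sigma_c^2$.

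\smallskip\emph{Nearby segments.} Fix $n$, and let $m=m_n$ and $S=S_{n-1}$. By \eqref{step},
\[
\sqrt K(\psi_{(n)}-\psi_{(n-1)})=\frac{R_{n-1}}{R_n}\big\{\bG_S\zeta_m[\psi]-\psi_{(n-1)}\bG_S\zeta_m[1]\big\}.
\]
By \eqref{stepb}, $R_{n-1}$ and $R_n$ tend to $1$ in probability. By Lemma \ref{lln}, $\psi_{(n-1)}-\psi_U=o_p(1)$. For $\phi=1$ or $\phi=\psi$, Lemma \ref{one}(a) gives
\[
E_m\big|\bG_S\zeta_m[\phi]-\Pi\zeta_m[\phi]\big|\le C\,\big|\bG_S\iota(\phi\rho_m)-\Pi\iota(\phi\rho_m)\big| .
\]
The right side is $o_p(1)$ by Lemma \ref{lln}, because $\iota(\phi\rho_m)$ is local and integrable. Since $\nu(F_m)=0$, we obtain
\begin{equation}\label{near}
\sqrt K(\psi_{(n)}-\psi_{(n-1)})=\sqrt K\,\hnu_m(F_m)+o_p(1).
\end{equation}

\smallskip\emph{Conclusion.} Shift time so that the base of $\psi$ is fixed. Along a subsequence, each end of the observation window either is constant or moves monotonically to infinity. The $\sigma$-fields generated by the data then increase, and each $m_n$ is eventually constant.

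Apply martingale convergence to $\psi$, $\iota\rho_m$ and $\iota(\psi\rho_m)$. It shows that $\|F_m-F_m^\infty\|\to0$ a.s., where $F_m^\infty$ depends on the observations but not on $K$, and $\nu(F_m^\infty)=0$. By Lemma \ref{one}(a) we may replace $F_m$ by $F_m^\infty$ in \eqref{near}.

Given all the observations, the filters are independent. So Lemma \ref{one}(c) gives, for each $N$,
\[
\cD\Big(\sqrt K\sum_{n\le N}(\psi_{(n)}-\psi_{(n-1)}),\ \sum_{n\le N}\|F_{m_n}\|^2\Big)\to0 .
\]
Let $N\to\infty$, using \eqref{tail} and the corresponding bound on the variance.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Take $\mathsf X=\mathsf Y=\{0,1,2,\dots\}$, $T=1$ and $w_1\equiv1$. For a probability vector $b$ and numbers $a_x\in(0,1]$, let
\[
p(x'|x)=a_xb_{x'}+(1-a_x)\mathbf 1\{x'=x\},\qquad\text{so that }\pi_x\propto b_x/a_x .
\]
The $Y_t$ are i.i.d.\ with law $\omega$, independently of the chain. They affect only the importance density, which is $q^y=\epsilon_yq^0+(1-\epsilon_y)\delta_y$ when $Y_t=y$. We set $a_0=\epsilon_0=1$, and choose $b_0$ and $\omega_0$ to make the total masses $1$.

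Since $\rho_1\le1$, Jensen's inequality gives, for $r\le2$,
\begin{equation}\label{exV}
E\|\rho_1\|_*^r\le C\sum_y\omega_y\epsilon_y^{-r/2}\Big(\sum_x\frac{E\rho_1(x)^2}{q^0_x}\Big)^{r/2},\qquad E\rho_1(x)^2\le\pi_x .
\end{equation}
Also $\vs_1(x)\propto a_xb_x$, and $V_1\le K^{-1}\sum_k\log\{1/\vs_1(Z_1^k)\}$ by Jensen's inequality. Each $Z_1^k$ has marginal law at most $q^0+\omega$. So $V_1$ is uniformly integrable, and (L1) holds, provided that (V1) holds and
\begin{equation}\label{exL}
\sum_x(\pi_x+q_x^0+\omega_x)\log\frac1{a_xb_x}<\infty .
\end{equation}
The part of this sum involving $\pi$ bounds $E\Delta_0$.

\smallskip\emph{Parts} (a) \emph{and} (b). Choose integers $n_1\ge4$ and $n_j\ge n_{j-1}^8$. For $j\ge1$ let $q^0_j=\omega_j=n_j^{-2}$ and $\epsilon_j=1/(jn_j^3)$, and let
\[
\text{(a)}\quad a_j=\tfrac12j^{-4},\quad b_j=e^{-n_j^2/j^2};\qquad\qquad\text{(b)}\quad a_j=\tfrac12,\quad b_j=e^{-n_j^3}.
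\]
In both cases $E\Delta_0<\infty$, and \eqref{exV} gives (V1) with $r=5/4$. In (b) the chain is uniformly ergodic. In (a), \eqref{exL} holds.

To control the mixing rate in (a), start two copies independently from $\pi$. At each step give them a common uniform variable and a common draw from $b$. A copy in state $x$ jumps to the draw if the uniform variable is at most $a_x$. For any $J$, the probability that they have not met by time $n$ is at most $e^{-a_Jn}+2n\pi(x>J)$. This bounds the $n$th absolute regularity coefficient. Choose $J=J(n)\to\infty$ so slowly that the first term is $O(\varepsilon_n)$. Then choose the $n_j$ so large that the second term is $O(\varepsilon_n)$.

Now take $K=n_j^3$, $M=2jn_j^2+1$ and $\psi=\mathbf 1\{x_u=0\}$, where $u$ is the middle time. Then $\psi_U=\pi_0>0$. With probability tending to $1$ as $j\to\infty$, the following hold.
\begin{itemize}
\item There are times $t_-<u<t_+$ in $[1,M]$ with $Y_{t_\pm}=j$, and $Y_t<j$ for all $t$ strictly between them.
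\item All particles at times $t_\pm$ equal $j$. This is because $K\epsilon_j=1/j$.
\item $\hnu_t(\{j\})\ge(1-a_j)^2$ for all $t_-<t<t_+$.
\end{itemize}
For the last item, note that $Kq^{Y_t}_j\ge n_j\epsilon_{j-1}\ge\sqrt{n_j}$ at such times. Apply Chernoff's bound to the sampling step and to the resampling step. The probability of a failure at some $t$ is then at most $2M\exp(-a_j^2\sqrt{n_j}/4)$, which tends to $0$.

On this event $\bG_{[1,M]}$ is supported on paths with $x_{t_-}=x_{t_+}=j$. Between these times a path has weight $\prod p\prod\hnu_t(\{x_t\})$. The constant path has weight at least $(1-a_j)^{3M}\ge e^{-6a_jM}$. Paths with $x_u=0$ must jump back to $j$, so their total weight has conditional mean at most $Mb_j$. Therefore $\wtd\psi_U=O_p(Mb_je^{6a_jM})$, and this tends to $0$ in both cases.

\smallskip\emph{Part} (c). Choose increasing integers $K_j\ge2^j$ with $M_{K_j}\ge j^4K_j$. Let $a\equiv1$ and $q^0=\pi=b$, and for $j\ge1$ put
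\[
b_j=e^{-jK_j},\qquad \epsilon_j=\frac1{jK_j},\qquad \omega_j=\frac1{j^3K_j}.
\]
The chain is i.i.d.\ and $\rho_1=\pi$. So (G) holds, \eqref{exV} gives (V2), and \eqref{exL} gives (L1). Moreover $\wht\lambda/\lambda=\prod_{t\le M}G_t$, with i.i.d.\ factors of mean $1$.

Take $K=K_j$ and $M=M_K$. Call a time $t$ bad if $Y_t=j$ and all its particles equal $j$. As $M\omega_j\ge j$, the number of bad times is $\{1+o_p(1)\}M\omega_j$. At each of them $G_t\le2e^{-jK}$. The product of the other factors has mean at most $(1+\omega_j)^M$. Hence
\[
\log(\wht\lambda/\lambda)\le-\{1+o_p(1)\}M/j^2 ,
\]
and the result follows because $K_j/j^2\to\infty$. \qed

\begin{thebibliography}{99}\small

\bibitem{Ait19} Aitchison, L. (2019). Tensor Monte Carlo: particle methods for the GPU era. \emph{Adv. Neural Inf. Process. Syst.} \textbf{32}.

\bibitem{BDD14} B\'erard, J., Del Moral, P. and Doucet, A. (2014). A lognormal central limit theorem for particle approximations of normalizing constants. \emph{Electron. J. Probab.} \textbf{19}. arXiv:1307.0181.

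\bibitem{CDG11} C\'erou, F., Del Moral, P. and Guyader, A. (2011). A nonasymptotic theorem for unnormalized Feynman--Kac particle models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{47}, 629--649.

\bibitem{CHJ} Chan, H. P., Heng, C. W. and Jasra, A. (2014). Theory of parallel particle filters for hidden Markov models. arXiv:1409.4160. Published as: Theory of segmented particle filters, \emph{Adv. Appl. Probab.} \textbf{48} (2016), 69--87. Our theorem and section numbers refer to the 2014 version.

\bibitem{CL13} Chan, H. P. and Lai, T. L. (2013). A general theory of particle filters in hidden Markov models and some applications. \emph{Ann. Statist.} \textbf{41}, 2877--2904.

\bibitem{CCS22} Corenflos, A., Chopin, N. and S\"arkk\"a, S. (2022). De-sequentialized Monte Carlo: a parallel-in-time particle smoother. \emph{J. Mach. Learn. Res.} \textbf{23}. arXiv:2202.02264.

\bibitem{DG15} Dedecker, J. and Gou\"ezel, S. (2015). Subgaussian concentration inequalities for geometrically ergodic Markov chains. \emph{Electron. Commun. Probab.} \textbf{20}. arXiv:1412.1794.

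\bibitem{Del04} Del Moral, P. (2004). \emph{Feynman--Kac Formulae}. Springer, New York.

\bibitem{DMG26} Del Moral, P. and Gerber, M. (2026). A perturbation theory for Feynman--Kac models and their particle interpretations. arXiv:2610.21587.

\bibitem{DG01} Del Moral, P. and Guionnet, A. (2001). On the stability of interacting processes with applications to filtering and genetic algorithms. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{37}, 155--194.

\bibitem{DFMP09} Douc, R., Fort, G., Moulines, E. and Priouret, P. (2009). Forgetting the initial distribution for hidden Markov models. \emph{Stochastic Process. Appl.} \textbf{119}, 1235--1256.

\bibitem{DMO14} Douc, R., Moulines, E. and Olsson, J. (2014). Long-term stability of sequential Monte Carlo methods under verifiable conditions. \emph{Ann. Appl. Probab.} \textbf{24}, 1767--1802.

\bibitem{JS03} Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, Berlin.

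\bibitem{KV08} Kleptsyna, M. L. and Veretennikov, A. Yu. (2008). On discrete time ergodic filters with wrong initial data. \emph{Probab. Theory Related Fields} \textbf{141}, 411--444.

\bibitem{KCJ22} Kuntz, J., Crucinio, F. R. and Johansen, A. M. (2022). Product-form estimators: exploiting independence to scale up Monte Carlo. \emph{Stat. Comput.} \textbf{32}.

\bibitem{KCJ24} Kuntz, J., Crucinio, F. R. and Johansen, A. M. (2024). The divide-and-conquer sequential Monte Carlo algorithm: theoretical properties and limit theorems. \emph{Ann. Appl. Probab.} \textbf{34}. arXiv:2110.15782.

\bibitem{vH09} van Handel, R. (2009). Uniform time average consistency of Monte Carlo particle filters. \emph{Stochastic Process. Appl.} \textbf{119}, 3835--3861.

\bibitem{Whi13} Whiteley, N. (2013). Stability properties of some particle filters. \emph{Ann. Appl. Probab.} \textbf{23}, 2500--2537.

\end{thebibliography}

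\end{document}
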